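\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\UN}{\mathscr U_N}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Res}{\operatorname{Res}}

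\title{Birkhoff coordinates for the Kirchhoff-Pohozaev equation on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we construct Birkhoff coordinates for the Kirchhoff-Pohozaev equation on the torus of any dimension $n$, with no restriction on the Fourier support and no smallness assumption. They are defined on an open, dense and connected subset of the region of negative energy of $H^s\times H^{s-1}$, where $s\geq 3/2$ if $n=1$ and $s\geq2$ if $n\geq2$. The Hamiltonian becomes an analytic function of two commuting integrals for each eigenvalue of the Laplacian; in particular, the Birkhoff normal form at the origin converges. The Birkhoff map is a canonical homeomorphism, which differs from an analytic diffeomorphism by a shift of time. Then we prove that the thresholds on $s$ are sharp, that no chart covers the whole region of negative energy, and that no Birkhoff map is a $C^1$ diffeomorphism, even close to zero. Finally, we extend the construction to the other sign of the nonlinearity.
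\end{abstract}

\maketitle

\noindent{\em MSC2020:} 37K10, 37K55, 35L72.

\smallskip
\noindent{\em Keywords:} Kirchhoff-Pohozaev equation, action-angle variables, Birkhoff normal form, quasilinear wave equations.

\tableofcontents

\section{Equation and main results}

We consider the Kirchhoff-Pohozaev equation
\begin{equation}\label{KP}
u_{tt}-\frac{\Delta u}{\big(1+b\int_{\T^n}|\nabla u|^2dx\big)^2}=0,\qquad (t,x)\in\R\times\T^n,\quad b=\pm1 .
\end{equation}
We take $b=1$ until Sect.~\ref{minus}. The unknown $z=(u,v)$, $v=u_t$, belongs to the space $\cH^s:=H^s_0(\T^n)\times H_0^{s-1}(\T^n)$ of pairs of real functions with zero mean, whose homogeneous norm is denoted by $\|\cdot\|_s$. With respect to the symplectic form $\sigma=\int du\wedge dv$, the Hamiltonian is
\[
H=\tfrac12\|v\|_{L^2}^2-\tfrac12A,\qquad A:=(1+\|\nabla u\|_{L^2}^2)^{-1}.
\]

Pohozaev \cite{P} found a second conservation law for \eqref{KP}, and Boiti and Manfrin \cite{BM} found infinitely many. Their involution was proved by Campos, Killip and Vi\c san \cite{CKV} and by Bambusi, Haus, Marrocco and Procesi \cite{BHMP}. By \cite[Theorem 1.3]{CKV}, the equation is globally well posed in $\cH^s$ for $s\geq3/2$, so that its flow $(t,z)\mapsto S^tz$ is continuous on $\R\times\cH^s$. By \cite[Theorem 1.1]{BHMP}, a solution in $\cH^2$ is bounded if and only if $H<0$.

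In \cite{BHMP} the authors ask whether \eqref{KP} has action-angle variables, at least close to zero. They construct them near the origin for the restriction to a finite Fourier support containing at most one pair $\pm j$ on each sphere, in a neighborhood which depends on the support. For the full equation with $n=1$ they obtain a formal normal form. In this paper we answer the question for the full equation, in every dimension, and on a dense open part of the whole region $\{H<0\}$.

\medskip

To state the results we need some notation. Let $\nu_1<\nu_2<\cdots$ be the distinct positive eigenvalues of $-\Delta$, let $\nu_0:=0$, and let $E_k$ be the real eigenspaces; note that $\dim E_k\geq2$. We denote by $u_k,v_k$ the projections of $u,v$ on $E_k$ and identify $z$ with the sequence of the blocks
\[
z_k:=(\nu_k^{1/4}u_k,\nu_k^{-1/4}v_k)\in E_k\times E_k,\qquad \|z\|_s^2=\sum_k\nu_k^{s-1/2}|z_k|^2 .
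\]
A block $\zeta=(q,p)$ is regarded as a matrix with two columns. Its harmonic action and its squared angular momentum are
\[
J(\zeta):=\tfrac12(|q|^2+|p|^2),\qquad C(\zeta):=|q\wedge p|^2=\det \zeta^T\zeta .
\]
These functions Poisson commute. The flow of $J$ at time $\theta$, composed with the flow of $C$ at time $\vartheta$, is
\begin{equation}\label{rot}
\cR^{\theta,\vartheta}\zeta=\zeta\, e^{2\vartheta\JJ\zeta^T\zeta}e^{\theta\JJ}=e^{2\vartheta(pq^T-qp^T)}\zeta\,e^{\theta\JJ},\qquad \JJ:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Set $U_k:=|u_k|^2$, $V_k:=|v_k|^2$, $W_k:=\langle u_k,v_k\rangle$. The integrals $\cI^{(1)}_{\nu_k}=2\sqrt{\nu_k}F_k$ and $\cI^{(2)}_{\nu_k}=C_k$ of \cite{BHMP} are given by $C_k:=C(z_k)$ and
\begin{equation}\label{Fk}
2\sqrt{\nu_k}\,F_k:=A\nu_kU_k+V_k+\sum_{m\neq k}\frac{\nu_k\nu_m}{\nu_k-\nu_m}(U_kV_m+V_kU_m-2W_kW_m).
\end{equation}
We write $\Iso(z)$ for the common level set of all the $F_k,C_k$ through $z$. Finally we put
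\[
s_*:=\begin{cases}3/2&\text{if }n=1,\\2&\text{if }n\geq2,\end{cases}\qquad w_k:=\nu_k^{s_*-1/2},
\]
and we denote by $\cB$ the Banach space of the pairs of sequences $(I,C)$ with $\sum_k (w_k|I_k|+w_k^2|C_k|)<\infty$. Unless otherwise stated, the phase space is $\cH^{s_*}$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq1$. There is an open, connected and invariant set $\Omega\subset\{H<0\}$ which contains the origin and every point of negative energy with $C_k\neq0$ for all $k$; in particular $\Omega$ is dense in $\{H<0\}$. There are an open set $\cO\subset\cH^{s_*}$ and a map $\Phi:\Omega\to\cO$, with blocks $\Phi_k=(q_k,p_k)$, such that the following holds.

$(i)$ For every $s\geq s_*$, $\Phi$ is a homeomorphism of $\Omega\cap\cH^s$ onto $\cO\cap\cH^s$. Each $\Phi_k$ is real analytic and tangent to $z_k$ at the origin. Moreover
\[
q_k\wedge p_k=u_k\wedge v_k,\qquad \sum_k dq_k\wedge dp_k=\sigma,
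\]
where the series converges absolutely on every pair of tangent vectors.

$(ii)$ Let $I_k:=J(\Phi_k)$. Then $\Phi$ maps $\Iso(z)$ onto the set of all $\zeta$ with $J(\zeta_k)=I_k(z)$ and $C(\zeta_k)=C_k(z)$ for all $k$. The $F_k$ and the Hamiltonian $H=h(I,C)$ depend only on $(I,C)$, and near each point of $\Omega$ they are given by real analytic functions on an open subset of $\cB$. One has $\Phi\circ S^t=S_h^t\circ\Phi$, where
\begin{equation}\label{nf}
(S_h^t\zeta)_k:=\cR^{t\omega_k,\,t\omega_k'}\zeta_k,\qquad \omega_k:=\partial_{I_k}h,\quad \omega_k':=\partial_{C_k}h .
\end{equation}

$(iii)$ One has $\Phi(z)=S_h^{T(z)}\Psi(z)$, where $T:\Omega\to\R$ is real analytic and $\Psi:\Omega\cap\cH^s\to\cO\cap\cH^s$ is a real analytic diffeomorphism for every $s\geq s_*$. There is a constant of motion $\kappa>0$ such that
\begin{equation}\label{timechange}
\Psi(S^tz)=S_h^{\tau}\Psi(z),\qquad \tau=\kappa(z)\int_0^tA(S^{t'}z)\,dt'.
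\end{equation}
\end{theorem}

Thus $\Omega$ is foliated by invariant tori, with at most two angles for each eigenvalue, and the flow on them is linear. If $n=1$ and $\mathsf z_j$ are the Fourier coefficients of $(q+ip)/\sqrt2$, then
\begin{equation}\label{oned}
I_k=|\mathsf z_k|^2+|\mathsf z_{-k}|^2,\qquad C_k=(|\mathsf z_k|^2-|\mathsf z_{-k}|^2)^2,
\end{equation}
so that the $\mathsf z_j$ are Birkhoff coordinates in the usual sense. If $n\geq2$ the system is superintegrable, as dictated by its invariance under $\prod_kO(E_k)$. At the origin we get the following.

\begin{corollary}\label{conv}
For every $n$ the Taylor series of the normal form,
\[
h=-\frac12+\sum_k\sqrt{\nu_k}I_k-\frac12\Big(\sum_k\sqrt{\nu_k}I_k\Big)^2-\frac14\sum_k\nu_k(I_k^2-C_k)+\cdots,
\]
converges absolutely in a ball of $\cB$, and so do those of the $F_k$. For $n=1$ these series are the formal normal forms of \cite[Theorem 1.6]{BHMP}, which therefore converge in a ball of $\cH^{3/2}$.
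\end{corollary}

Our second result shows that the threshold $s_*$, the presence of an exceptional set and the shift of time in Theorem \ref{main} are all necessary.

\begin{theorem}\label{sharp}
$(i)$ Let $1\leq s<s_*$. Every neighborhood of the origin in $\cH^s$ contains an entire orbit, with negative energy and finite Fourier support, which is not recurrent.

$(ii)$ Let $s\geq s_*$. There is no injective map $\Upsilon$ from a neighborhood of the origin of $\cH^s$ to a normed space such that $\Upsilon$ and $\Upsilon^{-1}$ are uniformly continuous, and $\Upsilon$ transforms each solution contained in that neighborhood into an orbit of a one-parameter group of isometries (which may depend on the solution).
\end{theorem}

By \eqref{rot}, each solution of a normal form \eqref{nf} is an almost periodic orbit of a group of isometries. Hence $(i)$ excludes even continuous Birkhoff coordinates near zero for $s<s_*$, and on the whole of $\{H<0\}$ for any $s$. For $n\geq2$ this applies in the range $3/2\leq s<2$, where the equation is globally well posed. By $(ii)$, no Birkhoff map is a $C^1$ diffeomorphism near zero. It was observed in \cite{BHMP} that the hypotheses of the infinite dimensional Vey theorems \cite{KuP,BS} are not satisfied by \eqref{KP}; we see that their conclusion is false for it, although the normal form converges.

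\begin{remark}
The columns of $\Phi_k$ are linear combinations of $u_k,v_k$, so $\Phi$ preserves the Fourier support. A maximal commuting family is obtained, as for an isotropic oscillator, by adding to the $I_k$ the squared angular momenta of the projections of $z_k$ on a complete flag of $E_k$. These are the integrals missing in \cite[Remark 1.5]{BHMP}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses the torus only through the gap condition \eqref{gap} and $\dim E_k\geq2$. It applies without change to the round spheres of any dimension, with $s_*=3/2$.
\end{remark}

Let us now compare with earlier work and describe the proof. Haus and Marrocco \cite{HM} performed two steps of quasilinear normal form for \eqref{KP}, following the work of Baldi and Haus \cite{BH} on the Kirchhoff equation. The threshold $s_*$ appears in both papers as a sufficient condition, coming from small divisors. Birkhoff coordinates are known for KdV \cite{KaP}, for the defocusing NLS \cite{GrK} and for the Benjamin-Ono equation \cite{GK,GKT}. These equations are one-dimensional, and their Birkhoff maps are analytic near zero.

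The algebra that we use is classical. The potential $-A/2$ is of the type studied by Braden \cite{Br}, which is related to the Neumann system by a central projection and a change of time (see Albouy \cite{Al} and Kn\"orrer \cite{Kn}). The functions $\sU,\sV,\sW$ of Sect.~\ref{gen} and the separation of variables are the analogues of those of the Neumann system \cite{Mo,Mu}, whose version with multiple eigenvalues is studied in \cite{DH}. Their determinant $D$ is, up to a change of the parameter, the generating function of \cite{BHMP,CKV}. From the theory of KdV \cite{FM,MT,KaP} we take the definition of the actions by contour integrals, the normalized differentials and the Fredholm argument for local invertibility.

Two points require something new. The first is that the separated variables are singular both where a spectral gap closes and where an angular momentum vanishes, and both things happen at the origin. We replace them by explicit analytic coordinates $\Xi_k\in E_k\times E_k$, whose singular values give the endpoints of the $k$-th gap. The second is that, the equation being quasilinear, the correction to the $k$-th angle is unbounded in $k$. We show that its unbounded part is exactly $T\omega_k$, for a single scalar function $T$. This leads to the factorization in $(iii)$, and allows us to use the inverse function theorem for $\Psi$, whereas it cannot be used for $\Phi$.

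The paper is organized as follows. In Sect.~\ref{gen} we locate the zeros of the generating function and define $\Omega$. Sect.~\ref{act} is devoted to the actions, and Sect.~\ref{cons} to the construction of $\Psi$ and $T$. In Sect.~\ref{symp} we compute the symplectic form. Theorem \ref{main} and Corollary \ref{conv} are proved in Sect.~\ref{proof}, and Theorem \ref{sharp} in Sect.~\ref{obs}. Sect.~\ref{minus} deals with $b=-1$.

\section{The generating function and its zeros}\label{gen}

Set $\delta_k:=\nu_k^{2-s_*}$, so that $w_k=\nu_k^{3/2}/\delta_k\geq\nu_k$, and $\eps_k:=w_k|z_k|^2$, so that $\sum\eps_k=\|z\|_{s_*}^2$. The eigenvalues are integers, and squares if $n=1$. Hence
\begin{equation}\label{gap}
|\nu_k-\nu_m|\geq\delta_k\qquad\text{for all }0\leq m\neq k .
\end{equation}
From $|\lambda|\leq|\lambda-\nu_m|+\nu_m$ we get, for $0\leq a\leq1$,
\begin{equation}\label{basic}
\frac{\nu_m^{3/2-a}|\lambda|^a}{|\lambda-\nu_m|}\lesssim w_m\qquad\text{if }|\lambda-\nu_m|\gtrsim\delta_m .
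\end{equation}
On complexified spaces the scalar products (hence $U_k,V_k,W_k,J,C$) are extended bilinearly, while in estimates $|\cdot|$ is the Hermitian norm. We shall use that a locally bounded map into a space of sequences or of matrices is holomorphic as soon as its entries are (see \cite[Appendix A]{KaP}). We denote by $\UN$ the invariant subspace $\{z_k=0\text{ for }k>N\}$.

Define
\begin{gather*}
\sU(\lambda):=1+\sum_k\frac{\lambda\nu_kU_k}{\lambda-\nu_k}=\frac1A+\sum_k\frac{\nu_k^2U_k}{\lambda-\nu_k},\qquad
\sV(\lambda):=A+\sum_k\frac{\nu_kV_k}{\lambda-\nu_k},\\
\sW(\lambda):=\sum_k\frac{\nu_kW_k}{\lambda-\nu_k},\qquad D(\lambda):=\sU\sV-\lambda\sW^2,
\end{gather*}
and
\[
g_k(\lambda):=\frac{2\sqrt{\nu_k}\,\lambda}{\lambda-\nu_k},\qquad \hat g_k(\lambda):=\frac{\nu_k^2\lambda}{(\lambda-\nu_k)^2}.
\]

\begin{lemma}
Near every real point, the map $z\mapsto(F,C)\in\cB$ is holomorphic, and
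\begin{equation}\label{Fest}
F_k=J(z_k)+O(|z_k|^2\|z\|_{s_*}^2)
\end{equation}
uniformly in $k$. One has $H=-\frac12+\sum\sqrt{\nu_k}F_k$ and
\begin{equation}\label{pf}
D=1+\sum_k\Big(\frac{2\nu_k^{3/2}F_k}{\lambda-\nu_k}+C_k\hat g_k\Big)=-2H+\sum_k(F_kg_k+C_k\hat g_k).
\end{equation}
The function $D$ is a constant of motion, and along the solutions in $\UN$
\begin{equation}\label{evol}
\dot\sU=2\lambda\sW,\qquad\dot\sV=-2\lambda A^2\sW,\qquad\dot\sW=\sV-A^2\sU .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic} with $\lambda=\nu_k$, the $m$-th term of the sum in \eqref{Fk} is $O(\sqrt{\nu_k}|z_k|^2\eps_m)$. This gives \eqref{Fest} and the holomorphy. On $\UN$, formula \eqref{pf} and the formula for $H$ come from the partial fraction expansion of $D/\lambda$, since $D(0)=\sV(0)=-2H$ and $D(\infty)=1$. Equations \eqref{evol} follow from
\[
\dot U_k=2W_k,\quad\dot V_k=-2A^2\nu_kW_k,\quad\dot W_k=V_k-A^2\nu_kU_k,\quad\dot A=-2A^2\textstyle\sum\nu_kW_k,
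\]
and they give $\dot D=0$. We conclude by density.
\end{proof}

In particular $\Iso(z)$ is the set of the points with the same function $D$ as $z$. Let $\DD_k^0$ be the disc $|\lambda-\nu_k|\leq\delta_k/4$, and $\mathcal C_k$ the circle $|\lambda|=\nu_k+\delta_k/4$. We denote by $D^{(k)}$ the first series in \eqref{pf} and by $\sU^{(k)}$ the second series for $\sU$, with the $k$-th term omitted.

\begin{lemma}\label{tail}
Let $z^0$ be real and let $c_0>0$ be small. There are $k_0$ and a complex ball $\cV$ centered at $z^0$ such that, for $z\in\cV$ and $k>k_0$:

$(a)$ $\eps_k\leq c_0$; $|D^{(k)}-1|+|\sU^{(k)}-1/A(z^0)|\leq c_0$ on $\DD^0_k$; and $|D-1|\leq c_0$ on $\partial\DD_k^0\cup\mathcal C_k$.

$(b)$ In $\DD_k^0$, the function $(\lambda-\nu_k)^2D$ has exactly two zeros and $(\lambda-\nu_k)\sU$ has exactly one. They are at distance $O(\delta_k\eps_k)$ from $\nu_k$.

The bounds on $D$ and $D^{(k)}$ in $(a)$ hold for all $(F,C)$ in a complex ball of $\cB$ centered at $(F,C)(z^0)$.
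\end{lemma}

\begin{proof}
By \eqref{basic}, for $|\lambda-\nu_m|\geq\delta_m/4$ the $m$-th terms of the two series are $O(w_m|F_m|+w_m^2|C_m|)$ and $O(\nu_m^{s_*}|U_m|)$ respectively, and they tend to zero as $\lambda\to\infty$. So $(a)$ holds at $z^0$ by dominated convergence, and near $z^0$ because the same bounds apply to differences. With $x=\lambda-\nu_k$, on $\DD_k^0$ we have
\[
x^2D=x^2D^{(k)}+O(\delta_k\eps_k)x+O(\delta_k^2\eps_k^2),\qquad x\sU=x\sU^{(k)}+O(\delta_k\eps_k),
\]
and $(b)$ follows from Rouch\'e's theorem.
\end{proof}

\begin{proposition}\label{zeros}
Let $z$ be real with $H(z)<0$. Then
\begin{equation}\label{prod}
D=\prod_k\frac{(\lambda-\lambda_k^-)(\lambda-\lambda_k^+)}{(\lambda-\nu_k)^2},\quad
\sU=\frac1A\prod_k\frac{\lambda-\mu_k}{\lambda-\nu_k},\quad
\sV=A\prod_k\frac{\lambda-\mu_k'}{\lambda-\nu_k},
\end{equation}
where $\lambda_1^->0$ and
\[
\nu_{k-1}\leq\lambda_k^-\leq\mu_k,\mu_k'\leq\lambda_k^+\leq\nu_k .
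\]
These numbers depend continuously on $z$, and $\gamma_k:=\nu_k-\lambda_k^-\lesssim\delta_k\eps_k$ for large $k$, locally uniformly in $z$. The set $\Iso(z)$ is compact.
\end{proposition}

\begin{proof}
Suppose first that $z\in\UN$ and $C_k>0$ for $k\leq N$. The functions $\sU,\sV$ are positive at $0$ and have positive residues. So they have zeros $\mu_k,\mu_k'\in(\nu_{k-1},\nu_k)$ for $k\leq N$, and there $D=-\lambda\sW^2\leq0$. On the other hand $D(0)>0$ and $D\to+\infty$ at its poles. Hence $D$ has at least two zeros, with multiplicity, in each of these intervals. Counting degrees, there are no other zeros, and \eqref{prod} holds with $\lambda_k^\pm=\mu_k=\mu_k'=\nu_k$ for $k>N$.

A general $z^0$ is a limit of such points, which we may take in the ball $\cV$ of Lemma \ref{tail}. For $k>k_0$ the winding number of $D$ on $\mathcal C_k$ is zero, so exactly $2k$ of the $\lambda_m^\pm$ lie inside $\mathcal C_k$. The two in $\DD_k^0$ are therefore $\lambda_k^\pm$, whence $\gamma_k\lesssim\delta_k\eps_k$. Along a subsequence all the $\lambda_k^\pm,\mu_k,\mu_k'$ converge, and since $(\eps_k)$ converges in $\ell^1$ we can pass to the limit in \eqref{prod}. The ordered lists in \eqref{prod} are determined by $D,\sU,\sV$, so the same argument proves their continuity. Moreover $\lambda_1^->0$ because $D(0)>0$.

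Finally, we compute the residues of $\sU,\sV$ from \eqref{prod}. Using $-2H\leq A\leq1$ and \eqref{gap} we get
\[
\nu_k^2U_k+\nu_kV_k\leq\frac{\gamma_k}{|H|}\exp\sum_m\frac{\gamma_m}{\delta_m}.
\]
So on the closed set $\Iso(z)$ the sequence $(\eps_k)$ is dominated by a fixed multiple of the summable sequence $(\gamma_k/\delta_k)$, and this set is compact.
\end{proof}

\begin{definition}
We set
\[
\Omega:=\{z\,:\,H(z)<0,\ \ \lambda_{k+1}^->\nu_k\ \text{ for all }k\geq1\}.
\]
A point of $\Omega\cap\UN$ is called a regular point of $\UN$ if $C_k>0$ and $\lambda_k^-<\lambda_k^+$ for all $k\leq N$.
\end{definition}

The set $\Omega$ is a union of sets $\Iso(z)$, so it is invariant, and it contains $0$. It is open, because locally all but finitely many of its defining inequalities are automatic. If $C_k\neq0$, then $D$ has a double pole at $\nu_k$, and the $k$-th inequality holds.

The regular points with $\sW(\mu_k)\neq0$ for all $k\leq N$ are dense in $\Omega\cap\UN$. Indeed, the condition $C_k>0$ is dense. The substitution $v\mapsto v+tu$ preserves $C_k$ and $\mu_k$, and adds $-t/\mu_k$ to $\sW(\mu_k)$. And if $\sW(\mu_k)\neq0$, then $D(\mu_k)<0$, so that $\lambda_k^-<\lambda_k^+$.

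\section{The actions}\label{act}

Fix $z^0\in\Omega$. We choose disjoint closed discs $\DD_k\subset\{\operatorname{Re}\lambda>0\}$, centered on the real axis, which contain $[\lambda_k^-,\nu_k]$ in their interior and coincide with $\DD_k^0$ for large $k$. Let $\Gamma_k:=\partial\DD_k$. We take $k_0,\cV$ as in Lemma \ref{tail}, with $\DD_k=\DD_k^0$ for $k>k_0$, and we shrink $\cV$ whenever needed. All the estimates below are uniform in the indices and in $z\in\cV$. For the finitely many $k\leq k_0$ they will hold by continuity, and accordingly we put
\[
\bar\eps_k:=1\quad(k\leq k_0),\qquad\bar\eps_k:=\eps_k\quad(k>k_0),\qquad\text{so that }\sum\bar\eps_k\lesssim1 .
\]

On $\DD_k$ we use the variable $x=\lambda-\nu_k$. By Lemma \ref{tail}, Proposition \ref{zeros} and the Weierstrass preparation theorem, there we can write
\begin{equation}\label{fact}
\frac{D}{\lambda^3}=R_k(x)^2\,\frac{P_k(x)}{x^2},\quad P_k(x)=x^2+2j_kx+\ell_k^2,\qquad \sU=\frac{x-x_k}{x}\,\rho_k(x).
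\end{equation}
Here $R_k,\rho_k$ have no zeros, and $R_k,\rho_k,j_k,\ell_k^2,x_k$ are holomorphic in $z\in\cV$. For real $z$, the roots of $P_k$ are $\lambda_k^\pm-\nu_k$, we have $x_k=\mu_k-\nu_k$, and $R_k,\rho_k>0$ for real $x$. By the maximum principle $|R_k|\sim\nu_k^{-3/2}$ and $|\rho_k|\sim1$. The roots of $P_k$ and $x_k$ are $O(\delta_k\bar\eps_k)$, and stay at distance $\gtrsim\delta_k$ from $\Gamma_k$. Comparing the double poles in \eqref{pf} and \eqref{fact} gives
\begin{equation}\label{Cl}
C_k=r_k^2\ell_k^2,\qquad r_k:=R_k(0).
\end{equation}

We take the branch $\sqrt{P_k}\sim x$ outside the segment joining the roots, we put $\sqrt D:=\lambda^{3/2}R_k\sqrt{P_k}/x$, and we define
\begin{equation}\label{action}
I_k:=\frac1{2\pi i}\oint_{\Gamma_k}\frac{\sqrt{D}}{\lambda^{3/2}}\,d\lambda,\qquad
\cP_k(g):=\frac1{2\pi i}\oint_{\Gamma_k}\frac{g\,d\lambda}{2\lambda^{3/2}\sqrt D},
\end{equation}
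so that $dI_k=\cP_k(dD)$. At real points these quantities, like all those defined in the next section, do not depend on the choice of the discs. At a real point with $C_k>0$, shrinking the contour gives
\begin{equation}\label{realaction}
I_k-\sqrt{C_k}=\frac1\pi\int_{P_k<0}R_k\frac{\sqrt{-P_k}}{|x|}\,dx=\frac1\pi\int_{\nu_{k-1}}^{\nu_k}\sqrt{\max(-D,0)}\,\frac{d\lambda}{\lambda^{3/2}}.
\end{equation}

Set $|g|_k:=w_k^{-1}\sup_{\Gamma_k}|g|$. Distinguishing the cases $\nu_m\leq2|\lambda|$ and $\nu_m>2|\lambda|$, and using \eqref{basic}, we find
\begin{equation}\label{gest}
|1|_k\leq1,\qquad|g_m|_k\lesssim1,\qquad|\hat g_m|_k\lesssim w_m .
\end{equation}
Clearly $|\cP_k(g)|\lesssim|g|_k$. If $xg$ is holomorphic on $\DD_k$, then more precisely
\begin{equation}\label{Pest}
\cP_k(g)=\frac{d_k}{2\nu_k^{3/2}}\Res_{\nu_k}g+O(\bar\eps_k|g|_k),
\end{equation}
where $d_k:=1$ for $k\leq k_0$ and $d_k:=D^{(k)}(\nu_k)^{-1/2}$ for $k>k_0$. Indeed, for $k>k_0$ we can replace $D$ on $\Gamma_k$ by $D^{(k)}$ with an error $O(\eps_k)$, and then apply the residue theorem.

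\begin{lemma}\label{kernel}
Let $z\in\Omega$. Let $g$ be meromorphic, real on $\R$, with at most simple poles at the $\nu_k$ and no others. Assume that $g$ is polynomially bounded on $\bigcup\mathcal C_k$, that $g=o(\lambda)$ as $\lambda\to-\infty$, and that $\cP_k(g)=0$ for all $k$. Then, for some constant $\kappa$,
\[
g=\kappa\prod_k\frac{\lambda-c_k}{\lambda-\nu_k},\qquad c_k\in[\lambda_k^-,\lambda_k^+].
\]
In particular $g=0$ if $g(0)=0$ or if $g(-\infty)=0$.
\end{lemma}

\begin{proof}
The period $\cP_k(g)$ is the mean of the real function $xg/(2\lambda^3R_k)$ on $[\lambda_k^-,\lambda_k^+]$ with respect to the arcsine law, or its value if the interval is a point. So $xg$ vanishes at some $c_k$ in this interval. Since $\sum\gamma_k/\delta_k<\infty$, the product converges, and it tends to $1$ at infinity on $\bigcup\mathcal C_k$ and on the negative axis. The quotient of $g$ by the product is entire and polynomially bounded, hence a polynomial. It is $o(\lambda)$ at $-\infty$, hence constant.
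\end{proof}

\begin{proposition}\label{base}
$(a)$ The map $(F,C)\mapsto(I,C)$ is a biholomorphism between neighborhoods of $(F,C)(z^0)$ and $(I,C)(z^0)$ in $\cB$.

$(b)$ The matrix $M_{km}:=\cP_k(g_m)$ is an invertible operator on $\ell^1$, and $M,M^{-1}$ are bounded and holomorphic on $\cV$.
\end{proposition}

\begin{proof}
$(a)$ Formulas \eqref{pf} and \eqref{action} define $I_k$ on a complex ball of $\cB$. For $k>k_0$ the integral vanishes if $D$ is replaced by $D^{(k)}$, so $w_k|I_k|\lesssim w_k|F_k|+w_k^2|C_k|$. Hence the map is holomorphic. By \eqref{Pest} and \eqref{basic},
\[
\frac{w_k}{w_m}\frac{\partial I_k}{\partial F_m}=\frac{w_k}{w_m}\cP_k\Big(\frac{2\nu_m^{3/2}}{\lambda-\nu_m}\Big)=d_k\mathbf 1_{k=m}+O(\bar\eps_k).
\]
A matrix with entries $O(\bar\eps_k)$ is compact on $\ell^1$, so $\partial_FI$ is Fredholm of index zero. At $z^0$ it is real. If a real sequence $t$ is in its kernel, Lemma \ref{kernel} applies to $g=\sum2\nu_m^{3/2}t_m/(\lambda-\nu_m)$, which vanishes at $-\infty$. So $t=0$, and the inverse function theorem applies.

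$(b)$ By \eqref{gest} and \eqref{Pest}, $M_{km}=d_k\mathbf 1_{k=m}+O(\bar\eps_k)$. So $M$ is bounded, holomorphic and Fredholm of index zero. Let $t\in\ell^1$ be real, with $M(z^0)t=0$. The function $g=\sum t_mg_m$ is $O(w_k)$ on $\mathcal C_k$, is $O(|\lambda|^{1/2})$ on the negative axis, and vanishes at $0$. Lemma \ref{kernel} gives $t=0$.
\end{proof}

By $(a)$, near $z^0$ the $F_k$ and $H=h(I,C)$ are analytic functions of $(I,C)\in\cB$. Their germs depend only on the function $D$ at $z^0$.

\section{Construction of the coordinates}\label{cons}

We keep the setting of Sect.~\ref{act}. The block $\Psi_k$ is obtained from $z_k$ by three multiplications on the right by $2\times2$ matrices.

\subsection{Coordinates adapted to the gaps}
The function $Y_k(x):=x\sW/(\lambda R_k)$ is holomorphic on $\DD_k$, with $Y_k(0)=W_k/r_k$. Put $y_k:=Y_k(x_k)$. Evaluating $x^2D=(x\sU)(x\sV)-\lambda(x\sW)^2$ at $x_k$, and computing the residue of $\sU$, we get
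\begin{equation}\label{xy}
y_k^2=-P_k(x_k),\qquad x_k=-\nu_k^2U_k/\rho_k(0).
\end{equation}
We define $\Xi_k=(\xi_k,\eta_k)$ by
\begin{equation}\label{Xi}
\xi_k:=\frac{\nu_k}{\sqrt{\rho_k(0)}}\,u_k,\qquad
\eta_k:=\frac{\sqrt{\rho_k(0)}}{\nu_kr_k}\,v_k-\frac{Y_k(x_k)-Y_k(0)}{x_k}\,\xi_k .
\end{equation}
The divided difference is holomorphic also at $x_k=0$. It is bounded, because \eqref{basic} gives $|\sqrt\lambda\,\sW|\lesssim1$, and hence $|Y_k|\lesssim\delta_k$, on $\Gamma_k$. So $\Xi_k$ is the product of $\nu_k^{3/4}z_k$ by a bounded holomorphic matrix. By construction
\begin{equation}\label{gram}
\langle\xi_k,\xi_k\rangle=-x_k,\qquad\langle\xi_k,\eta_k\rangle=y_k,\qquad r_k\,\xi_k\wedge\eta_k=u_k\wedge v_k .
\end{equation}
It follows that
\begin{equation}\label{charpol}
\det(x+\Xi_k^T\Xi_k)=P_k(x),\qquad\text{that is}\quad J(\Xi_k)=j_k,\quad C(\Xi_k)=\ell_k^2 .
\end{equation}
Indeed, by \eqref{Cl} and \eqref{xy} these two monic quadratic polynomials agree at $0$ and at $x_k$, and $x_k\neq0$ on a dense set. Thus at real points the squared singular values of $\Xi_k$ are $\nu_k-\lambda_k^\pm$.

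\subsection{Correction of the amplitudes}
In this subsection we drop the index $k$. We split $R=r+(R-r)$ in \eqref{action}, and use $\sqrt P=x+j-(j^2-\ell^2)/(x+j+\sqrt P)$. This gives
\begin{equation}\label{Ibeta}
I=rj+\beta(j^2-\ell^2),\qquad\beta:=-\frac1{2\pi i}\oint_{\Gamma}\frac{(R(x)-r)\,dx}{x\,(x+j+\sqrt P)} .
\end{equation}
Since $|x+j+\sqrt P|\geq|x+j|$, the function $\beta$ is holomorphic and $|\beta|\lesssim|r|/\delta$. Let $\chi_\pm:=\sqrt{r+\beta(j\mp\ell)}$. At real points, with $\ell\geq0$, \eqref{Ibeta} reads
\begin{equation}\label{chi}
I\pm\sqrt C=\chi_\pm^2\,(j\pm\ell).
\end{equation}
If $R$ is replaced by $1$, the middle term of \eqref{realaction} equals $j-\ell$. Therefore $\chi_\pm^2\geq\min_{[-\gamma,0]}R>0$ when $0<\ell<j$, and by density at all real points. For $k>k_0$ we have $\chi_\pm^2=r(1+O(\eps_k))$ on the whole of $\cV$. In both cases $\chi:=\chi_++\chi_-$, which is even in $\ell$, is holomorphic on $\cV$, and $|\chi|\sim\nu^{-3/4}$. Set
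\[
Q:=\frac\chi2\,{\rm Id}-\frac\beta\chi\big(2j\,{\rm Id}-\Xi^T\Xi\big).
\]
Then $Q=O(\nu^{-3/4})$ is holomorphic. Using $\chi_+-\chi_-=-2\beta\ell/\chi$ one finds $\det Q=r$. At a real point we can write
\begin{equation}\label{svd}
\Xi=(a_1e_1,a_2e_2)\,e^{\phi\JJ},\qquad0\leq a_1\leq a_2,\quad e_1,e_2\text{ orthonormal}.
\end{equation}
Then $\Xi Q=(a_1'e_1,a_2'e_2)e^{\phi\JJ}$, with the same $e_1,e_2,\phi$, and with $a_2'\pm a_1'=\chi_\pm(a_2\pm a_1)$. Since $(a_2\pm a_1)^2=2(j\pm\ell)$, formula \eqref{chi} gives
\begin{equation}\label{rightactions}
J(\Xi_kQ_k)=I_k,\qquad C(\Xi_kQ_k)=C_k .
\end{equation}

\subsection{Correction of the angles}

\begin{lemma}\label{division}
Let $f$ be holomorphic on $\DD_k$ and let $\langle f\rangle:=\frac1{2\pi i}\oint_{\Gamma_k}f\,dx/\sqrt{P_k}$. There is a unique holomorphic function $B$ on $\DD_k$ such that
\[
f=\langle f\rangle+\mathcal LB,\qquad\mathcal LB:=P_kB'+\tfrac12P_k'B .
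\]
It is linear in $f$ and holomorphic in the coefficients of $P_k$. Moreover $|B(x_k)|\lesssim\delta_k^{-1}\sup_{\Gamma_k}|f|$.
\end{lemma}

\begin{proof}
Note that $\mathcal LB=\sqrt{P_k}(\sqrt{P_k}B)'$. Near $\Gamma_k$ the function $(f-\langle f\rangle)/\sqrt{P_k}$ has a single valued primitive $G$, which we choose to vanish at one point of $\Gamma_k$. Write $G/\sqrt{P_k}=B+B_-$, where
\[
B(x)=\frac1{2\pi i}\oint_{\Gamma_k}\frac{G(x')\,dx'}{\sqrt{P_k(x')}\,(x'-x)}
\]
is holomorphic inside $\Gamma_k$, and $B_-$ is holomorphic outside and vanishes at infinity. Then $f-\langle f\rangle-\mathcal LB=\mathcal LB_-$. The right hand side vanishes at infinity, because $\mathcal L(1/x)=O(1/x)$. So both sides are zero by Liouville's theorem. The bound and the holomorphy follow from the formula for $B$. Finally, if $\mathcal LB=0$, then $P_kB^2$ is constant and vanishes at a root of $P_k$, so $B=0$.
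\end{proof}

Let now $x^2g$ be holomorphic on $\DD_k$. Since $\oint_{\Gamma_k} dx/(x\sqrt{P_k})=0$, the lemma gives a unique decomposition
\begin{equation}\label{decomp}
f:=\frac{xg}{2\lambda^3R_k}=\frac{\Res_0f}{x}+\cP_k(g)+\mathcal LB .
\end{equation}
We define
\[
\Theta_k(g):=\tfrac12\,y_kB(x_k),\qquad\Theta(g):=\sum_k\Theta_k(g).
\]
On $\Gamma_k$ we have $|f|\lesssim|g|_k$, and $|y_k|\lesssim\delta_k\bar\eps_k$ by \eqref{xy}. Hence $|\Theta_k(g)|\lesssim\bar\eps_k|g|_k$. By \eqref{gest} and \eqref{Pest}, when $g$ ranges over the functions $1$, $g_m$, $\hat g_m/w_m$, both $\Theta(g)$ and $(\cP_k(g))_k\in\ell^1$ are uniformly bounded and holomorphic on $\cV$.

By Proposition \ref{base}$(b)$, there is a unique $\theta\in\ell^\infty$ such that the functional
\[
\cN(g):=\Theta(g)-\sum_k\theta_k\cP_k(g)
\]
vanishes on all the $g_m$. We set
\begin{equation}\label{defPsi}
T:=-2\cN(1),\qquad\vartheta_k:=\cN(\hat g_k),\qquad\Psi_k:=\cR^{\theta_k,\vartheta_k}(\Xi_kQ_k).
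\end{equation}
The functions $T$, $\theta_k$, $\vartheta_k/w_k$ are uniformly bounded and holomorphic on $\cV$. Applying $\cN$ to the differential of the second formula in \eqref{pf}, we obtain the identity which motivates these definitions:
\begin{equation}\label{key}
\Theta(dD)=\sum_k(\theta_k\,dI_k+\vartheta_k\,dC_k)+T\,dH\qquad\text{on }\Omega\cap\UN .
\end{equation}

\begin{proposition}\label{Psi}
One has $\Psi_k(z)=z_kG_k(z)$, where the $2\times2$ matrices $G_k$ have determinant one, are real on $\Omega$, and depend only on $(U_m,V_m,W_m)_{m\geq1}$. They are holomorphic and bounded, uniformly in $k$, on a complex neighborhood of each point of $\Omega$. Moreover $J(\Psi_k)=I_k$, $G_k(0)={\rm Id}$ and $T(0)=0$.
\end{proposition}

\begin{proof}
We have seen that $\zeta:=\Xi_kQ_k$ is the product of $z_k$ by a bounded holomorphic matrix, whose determinant is $r_k^{-1}\det Q_k=1$. Since $|\vartheta_k\zeta^T\zeta|\lesssim\eps_k$, the two exponentials in the first formula \eqref{rot} are bounded too, and they have determinant one. The identity $J(\Psi_k)=I_k$ follows from \eqref{rightactions}. At $z=0$ we have $\rho_k=1$, $r_k=\nu_k^{-3/2}$, $Y_k=0$ and $\Theta=0$, which gives the last two assertions.
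\end{proof}

\section{The symplectic form and the shift of time}\label{symp}

If a block $\zeta=(q,p)$ has distinct nonzero singular values, it has locally a smooth decomposition \eqref{svd}. Setting $\psi:=\langle e_2,de_1\rangle$, a direct computation gives
\begin{equation}\label{oneblock}
\tfrac12(\langle p,dq\rangle-\langle q,dp\rangle)=J\,d\phi+\sqrt C\,\psi .
\end{equation}
The map $\cR^{\theta,\vartheta}$ adds $\theta$ to $\phi$ and rotates $(e_1,e_2)$ by the angle $2\vartheta\sqrt C$. So, if $\theta,\vartheta$ are variable and $(\tilde q,\tilde p)=\cR^{\theta,\vartheta}(q,p)$, then
\begin{equation}\label{twist}
d\tilde q\wedge d\tilde p=dq\wedge dp+d\theta\wedge dJ+d\vartheta\wedge dC .
\end{equation}
By continuity this holds for all blocks.

\begin{proposition}\label{form}
On $\Omega$ one has $\Psi^*\sigma=\sigma-dT\wedge dH$.
\end{proposition}

\begin{proof}
By continuity and density it is enough to work in $\UN$, near a regular point where $y_k\neq0$ for all $k\leq N$. Note that $\Theta_k=0$ for $k>N$. We write $\equiv$ for equality of one-forms up to exact forms, and we put $\alpha:=\sum\langle v_k,du_k\rangle$, so that $\sigma=-d\alpha$.

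\smallskip
\noindent{\bf Step 1.} We separate the variables. Let $(e_k',e_k'')$ be the Gram-Schmidt frame of $(u_k,v_k)$, which by \eqref{Xi} is also that of $(\xi_k,\eta_k)$. With $L_k:=\sqrt{C_k}$ we have
\[
\langle v_k,du_k\rangle=\tfrac12W_k\,d\log U_k+L_k\langle e_k'',de_k'\rangle .
\]
Since $\sU(0)=1$, we have $\sU=\prod_m(1-\lambda/\mu_m)/(1-\lambda/\nu_m)$. Taking residues, we obtain
\[
d\log U_k=\sum_m\frac{\nu_k\,d\mu_m}{\mu_m(\mu_m-\nu_k)},\qquad\sum_kW_k\,d\log U_k=\sum_m\frac{\sW(\mu_m)}{\mu_m}\,d\mu_m .
\]
By the definition of $y_k$,
\begin{equation}\label{Wmu}
\sW(\mu_k)=\mu_kR_k(x_k)\,y_k/x_k .
\end{equation}
Hence $\alpha=\sum\alpha_k$, where
\[
\alpha_k:=\frac{R_k(x_k)y_k}{2x_k}\,dx_k+L_k\langle e_k'',de_k'\rangle .
\]

\noindent{\bf Step 2.} We fix $k$ and use the decomposition \eqref{svd} of $\Xi_k$, with $0<|\phi_k|<\pi/2$. As $\phi$ goes from $0$ to $\phi_k$, the point
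\[
x=-a_1^2\cos^2\phi-a_2^2\sin^2\phi,\qquad y=(a_2^2-a_1^2)\sin\phi\cos\phi
\]
goes from $(-a_1^2,0)$ to $(x_k,y_k)$ along one branch of the curve $y^2=-P_k(x)$, and $dx=-2y\,d\phi$. The angle from $e_1$ to $\xi_k$ is $\tilde\phi_k=-\int_0^{\phi_k}\ell_k\,d\phi/x$, and $\langle e_k'',de_k'\rangle=\psi_k+d\tilde\phi_k$. Consider
\[
\mathcal S_k:=\int_{-a_1^2}^{x_k}\frac{R_k\,y}{2x}\,dx .
\]
Since $(R_ky/x)^2=-D/\lambda^3$, the differential of $R_ky/x$ at fixed $x$ is $-f/y$, where $f$ is as in \eqref{decomp} with $g=dD$. For this $g$ we have $\cP_k(g)=dI_k$ and $\Res_0f=dC_k/(2r_k)=\ell_k\,dL_k$. Moreover $-\mathcal LB/y=\partial_x(yB)$. The integrand of $\mathcal S_k$ vanishes at the lower endpoint, so that
\[
d\mathcal S_k=\frac{R_k(x_k)y_k}{2x_k}\,dx_k-\int_{-a_1^2}^{x_k}\frac{f\,dx}{2y}
=\frac{R_k(x_k)y_k}{2x_k}\,dx_k-\tilde\phi_k\,dL_k+\phi_k\,dI_k+\Theta_k(dD).
\]
Therefore
\[
\alpha_k\equiv I_k\,d\phi_k+L_k\psi_k-\Theta_k(dD).
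\]

\noindent{\bf Step 3.} By \eqref{rightactions} and \eqref{oneblock}, the form $-d(I_kd\phi_k+L_k\psi_k)$ is the pull-back $\sigma_k$ of $dq\wedge dp$ under $\Xi_kQ_k$. Summing over $k$ and using \eqref{key}, we get
\[
\sigma=\sum_k(\sigma_k+d\theta_k\wedge dI_k+d\vartheta_k\wedge dC_k)+dT\wedge dH .
\]
By \eqref{twist} the sum is $\Psi^*\sigma$.
\end{proof}

\begin{proposition}\label{Tdot}
On the set of regular points of $\UN$ one has $\dot T=1-\kappa A$, where $\kappa\geq1$ depends only on $D$.
\end{proposition}

\begin{proof}
By Proposition \ref{base}$(b)$ there is $t\in\ell^1$ such that all the periods of $g^*:=1-\sum t_mg_m$ vanish. Then $g^*$ depends only on $D$, and $T=-2\cN(g^*)=-2\Theta(g^*)$. By Lemma \ref{kernel} and $g^*(0)=1$,
\[
g^*=\kappa\prod_{k\leq N}\frac{\lambda-c_k}{\lambda-\nu_k},\qquad\kappa=\prod_{k\leq N}\frac{\nu_k}{c_k}\geq1 .
\]
For $g=g^*$, formula \eqref{decomp} reduces to $f=\mathcal LB$, and $f,B,P_k$ do not depend on time. By \eqref{evol}, $\dot\mu_k=-2\mu_k\sW(\mu_k)/\sU'(\mu_k)$. Using \eqref{Wmu} we find, where $y_k\neq0$ and then by continuity at all regular points,
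\[
\frac d{dt}\big(y_kB(x_k)\big)=-\frac{f(x_k)}{y_k}\,\dot\mu_k=\frac{g^*(\mu_k)}{\mu_k\sU'(\mu_k)} .
\]
So $-\dot T$ is the sum of the residues of $g^*/(\lambda\sU)$ at $\mu_1,\dots,\mu_N$. This rational function behaves like $\kappa A/\lambda$ at infinity, and its only other pole is $0$, with residue $1$. Hence $-\dot T=\kappa A-1$.
\end{proof}

Integrating, we get
\begin{equation}\label{Tint}
t-T(S^tz)+T(z)=\kappa(z)\int_0^tA(S^{t'}z)\,dt' .
\end{equation}
Taking $t=1$, we see that $\kappa$ extends to a continuous constant of motion on $\Omega$, with $\kappa\geq1$. By density \eqref{Tint} holds on $\Omega$. Note that
\begin{equation}\label{slope}
\kappa A\geq-2H>0 .
\end{equation}

\section{The Birkhoff map}\label{proof}

We first solve the inverse problem at regular points.

\begin{lemma}\label{inverse}
The map $z\mapsto(\Xi_1,\dots,\Xi_N)$ is a homeomorphism from the set of regular points of $\UN$ onto the set of the $N$-tuples of blocks such that the singular values of the $k$-th block satisfy $0<a_1<a_2<\sqrt{\nu_k-\nu_{k-1}}$.
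\end{lemma}

\begin{proof}
Given such an $N$-tuple we construct $z$; each step is forced and continuous. Formula \eqref{charpol} gives the $\lambda_k^\pm$, hence a function $D$ by \eqref{prod}, hence the $R_k$. Formula \eqref{gram} gives $y_k$ and $\mu_k\in(\nu_{k-1},\nu_k)$. The residues of $\sU=\prod(1-\lambda/\mu_k)/(1-\lambda/\nu_k)$ are positive by interlacing, and give $U_k>0$. The relations \eqref{Wmu} are a linear system for $W_1,\dots,W_N$ with an invertible Cauchy matrix. Finally $u_k=\sqrt{U_k}\,\xi_k/|\xi_k|$, and $v_k$ is determined by $\langle u_k,v_k\rangle=W_k$ and $u_k\wedge v_k=r_k\,\xi_k\wedge\eta_k$.

Let $D_z$ be the generating function of this point. Then $D_z-D$ has at most simple poles at $\nu_1,\dots,\nu_N$, and vanishes at infinity. It also vanishes at $\mu_1,\dots,\mu_N$, by \eqref{Wmu} and $y_k^2=-P_k(x_k)$. So $D_z=D$. Hence $z$ is regular, and by \eqref{gram} it has the prescribed blocks $\Xi_k$.
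\end{proof}

\subsection{Proof of Theorem \ref{main}}
Replacing $\Xi$ by $t\Xi$, with $0<t\leq1$, we obtain a path in $\Omega\cap\UN$ starting from any given regular point. As $t\to0$ we have $2H+1=1-D(0)\to0$, so $z\to0$. Since $\Omega$ is open and the regular points are dense in it, $\Omega$ is connected. Its other properties were proved in Sect.~\ref{gen}. We divide the rest of the proof into five steps.

\smallskip
\noindent{\bf Step 1.} {\em $\Psi$ is a local analytic diffeomorphism on $\Omega\cap\cH^s$, for $s\geq s_*$.} By Proposition \ref{Psi}, $\Psi$ is analytic on this set, and
\[
(d\Psi(z)X)_k=X_kG_k(z)+z_k\,dG_k(z)X .
\]
The first term defines an isomorphism of $\cH^s$. The second defines a compact operator, because $|dG_kX|\lesssim\|X\|_{s_*}$ by Cauchy's estimate and $z\in\cH^s$ is fixed. So it is enough to show that $d\Psi(z)$ is injective on $\cH^{s_*}$.

Suppose that $d\Psi(z)X=0$ with $X\neq0$. Then $dI(X)=0$ and $dC(X)=0$, so that $dH(X)=0$ by Proposition \ref{base}$(a)$. Proposition \ref{form} gives $\sigma(X,\cdot)=dT(X)\,dH$, that is $X=dT(X)X_H$, where $X_H=(v,A^2\Delta u)$. Hence $z\in\cH^{s_*+1}$ and $dT(X_H)=1$. Approximating $z$ in $\cH^{s_*+1}$ by regular points, we get from Proposition \ref{Tdot} that $dT(X_H)=1-\kappa A<1$, a contradiction.

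\smallskip
\noindent{\bf Step 2.} {\em $\Psi$ is injective.} Suppose that $\Psi(z)=\Psi(z')=\zeta$ with $z\neq z'$. By Step 1 all the points near $\zeta$ have two preimages. So we may assume that $\zeta\in\UN$ and $0<C(\zeta_k)<J(\zeta_k)^2$ for $k\leq N$. By Proposition \ref{Psi} and \eqref{realaction}, $z$ and $z'$ are then regular points of $\UN$, with the same $I_k$ and the same $u_k\wedge v_k$.

The difference $D_z-D_{z'}$ has at most $N$ simple poles and vanishes at infinity. It has a zero in each interval $(\nu_{k-1},\nu_k)$, $k\leq N$, for otherwise the two positive integrals \eqref{realaction} would be different. So $D_z=D_{z'}$.

By Lemma \ref{inverse}, the points of $\UN$ with this $D$ and these $u_k\wedge v_k$ correspond to the torus $\mathcal T=\prod_{k\leq N}\{\cR^{\theta,\vartheta}\Xi_k(z):\theta,\vartheta\in\R\}$, of dimension $2N$. The map $\Psi$ induces a continuous, locally injective map from $\mathcal T$ to the analogous torus through $\zeta$. By invariance of domain and compactness, this map is a covering. Multiplying the angles in \eqref{defPsi} by $t\in[0,1]$, we see that it is homotopic to the homeomorphism $(\Xi_k)\mapsto(\Xi_kQ_k)$. So it has one sheet, and $z=z'$.

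Set $\cO:=\Psi(\Omega)$. Since $|\Psi_k(z)|\sim|z_k|$ at each fixed $z$, we have $\Psi(\Omega\cap\cH^s)=\cO\cap\cH^s$. This proves the assertion on $\Psi$ in $(iii)$.

\smallskip
\noindent{\bf Step 3.} {\em Level sets.} Let $\mathcal Z$ be the set of all $\zeta$ with $J(\zeta_k)=I_k(z)$ and $C(\zeta_k)=C_k(z)$ for all $k$. It is a single orbit of the group $\prod_k(O(E_k)\times SO(2))$, which acts continuously. The subset $\Psi(\Iso(z))\subset\mathcal Z$ is compact by Proposition \ref{zeros}. It is open in $\mathcal Z$ by Step 1 and Proposition \ref{base}$(a)$. So it is invariant under the connected group $\prod SO(2)$. It is also invariant under $\prod O(E_k)$, which commutes with $\Psi$ and preserves $D$. Hence $\Psi(\Iso(z))=\mathcal Z$.

Since $\Psi$ is injective, $(I,C)$ determines $D$ on $\Omega$. So the $F_k$, $h$, $\omega_k$, $\omega_k'$ are single valued functions of $(I,C)$. Formula \eqref{nf} defines a flow on $\cO\cap\cH^s$. This flow is continuous, because its blocks are continuous and their norms are preserved.

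\smallskip
\noindent{\bf Step 4.} {\em The map $\Phi(z):=S_h^{T(z)}\Psi(z)$ is canonical.} Its blocks are analytic and tangent to $z_k$ at zero, and they satisfy $q_k\wedge p_k=u_k\wedge v_k$ and $J(\Phi_k)=I_k$. By \eqref{twist},
\[
\sum_kdq_k\wedge dp_k=\Psi^*\sigma+\sum_k\big(d(T\omega_k)\wedge dI_k+d(T\omega_k')\wedge dC_k\big).
\]
The last series converges absolutely, because $\omega_k/w_k$ and $\omega_k'/w_k^2$ are uniformly bounded holomorphic functions on $\cV$, while $(dI,dC)$ takes values in $\cB$. By the symmetry of $d^2h$, its sum is $dT\wedge dH$. So the total is $\sigma$, by Proposition \ref{form}.

In particular $\Phi$ is a symplectic map of $\Omega\cap\UN$ into $\UN$ which transforms $H$ into $h$. So $\Phi\circ S^t=S_h^t\circ\Phi$ on $\Omega\cap\UN$, and by density on $\Omega$. Together with \eqref{Tint}, this gives \eqref{timechange}.

\smallskip
\noindent{\bf Step 5.} {\em $\Phi$ is a homeomorphism.} Let $\Sigma(z):=S^{-T(z)}z$, so that $\Phi\circ\Sigma=\Psi$. By \eqref{Tint} and \eqref{slope}, the function $t\mapsto t-T(S^tz)$ increases with slope at least $-2H(z)$. It has therefore a unique zero $t(z)$, which is continuous in $z$. One has $\Sigma(S^{t(z)}z)=z$ and $t(\Sigma(z))=T(z)$. So $\Sigma$ is a homeomorphism of $\Omega\cap\cH^s$, with inverse $z\mapsto S^{t(z)}z$, and it preserves each set $\Iso(z)$. The remaining assertions follow from $\Phi=\Psi\circ\Sigma^{-1}$. \qed

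\subsection{Proof of Corollary \ref{conv}}
The functions $h$ and $F_k$ are bounded and holomorphic in a ball of $\cB$ centered at zero, say of radius $\varrho$. The symmetric multilinear form of their Taylor term of order $m$ has norm $\lesssim(e/\varrho)^m$. Since $\cB$ is a weighted $\ell^1$ space, the sum of the moduli of the monomials of order $m$ is $\lesssim(e\|(I,C)\|/\varrho)^m$. This gives the absolute convergence. Expanding \eqref{action}, with $C_k$ counted as quadratic, we get
\[
I_k=F_k+\frac{\sqrt{\nu_k}}4(3F_k^2-C_k)-F_k\sum_{m\neq k}\frac{\nu_m^{3/2}F_m}{\nu_k-\nu_m}+\cdots,
\]
and the formula for $h$ follows from $H=-\frac12+\sum\sqrt{\nu_k}F_k$.

Let $n=1$. The formal transformation of \cite{BHMP} and $\Phi$ both preserve the momenta $\mathsf m_k:=|\mathsf z_k|^2-|\mathsf z_{-k}|^2$, and both restrict to symplectic maps of $\UN$ tangent to the identity. By \eqref{oned}, both put $\sum_{k\leq N}(t_kF_k+t_k'\mathsf m_k)$ in Birkhoff normal form. For generic $t_k,t_k'$ the frequencies $t_k\pm t_k'$ are nonresonant, so that this normal form is unique. Hence the two normal forms of each $F_k$, and of $H$, agree on every $\UN$. \qed

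\section{Obstructions}\label{obs}

\subsection{Proof of Theorem \ref{sharp}$(i)$}
We look for an unstable simple mode, as is done for other Kirchhoff equations in \cite{CW,GG}. Take the eigenvalues $\nu=m^2$ and $\nu'=(m+1)^2$ if $n=1$, or $\nu=m^2$ and $\nu'=m^2+1$ if $n\geq2$, with $m$ large. Let $\varphi,\varphi'$ be corresponding normalized eigenfunctions. We restrict the equation to the four dimensional invariant space $u,v\in\operatorname{span}(\varphi,\varphi')$, and to the energy level
\[
2H+1=\|v\|^2_{L^2}+A\|\nabla u\|^2_{L^2}=2(\nu'-\nu)/\nu'\leq1/2 .
\]
On this level $A\geq1/2$, so that $\|z\|_s^2\leq4(\nu'-\nu)(\nu')^{s-2}$. If $s<s_*$, this tends to zero as $m\to\infty$.

The level contains a periodic orbit $u=a(t)\varphi'$. By \eqref{pf}, its generating function is $D=(\lambda-2\nu+\nu')/(\lambda-\nu')$, which is negative on the interval $(2\nu-\nu',\nu')$, centered at $\nu$. The linearized Poincar\'e map of this orbit is the monodromy of
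\begin{equation}\label{hill}
\ddot y+\lambda A(t)^2y=0
\end{equation}
at $\lambda=\nu$. By \eqref{evol}, the time-periodic quadratic form
\[
\lambda\sV y^2-2\lambda\sW y\dot y+\sU\dot y^2
\]
is constant along the solutions of \eqref{hill}. Its determinant is $\lambda D$. So for all $\lambda\in(2\nu-\nu',\nu')$ the monodromy preserves an indefinite form, and its trace has modulus at least $2$. By the oscillation theorem for Hill's equation \cite[Theorem 2.3.1]{E}, each $\lambda$ at which the trace is $\pm2$ is an endpoint of an interval on which its modulus is less than $2$. Hence the modulus is larger than $2$ at $\lambda=\nu$, and the orbit is hyperbolic in its energy level. Any other orbit in its stable manifold is not recurrent. \qed

\subsection{Proof of Theorem \ref{sharp}$(ii)$}
Suppose that $\Upsilon$ exists. Then for small solutions the quantity $\|\Upsilon(z(t+\tau))-\Upsilon(z(t))\|$ does not depend on $t$. By uniform continuity, for any sequence of small solutions $z^k$, any sequence $\tau_k$ and any $t_1$,
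\begin{equation}\label{impl}
\|z^k(\tau_k)-z^k(0)\|_s\to0\quad\Longrightarrow\quad\|z^k(t_1+\tau_k)-z^k(t_1)\|_s\to0 .
\end{equation}
Let $\varphi_k\in E_k$ be unit vectors and let $0<r<1$ be small. Consider the solutions
\[
u^k=a_k(t)\varphi_1+\nu_k^{-s/2}b_k(t)\varphi_k,\qquad a_k(0)=b_k(0)=r,\quad\dot a_k(0)=\dot b_k(0)=0 .
\]
By \eqref{Fest} and the conservation of the $F_m$, we have $\|z^k(t)\|_s\lesssim r$ for all $t$ and $k$. So the functions $A_k=(1+a_k^2+\nu_k^{1-s}b_k^2)^{-1}$ have uniformly bounded derivatives, because $s\geq3/2$. They converge locally uniformly to $A_\infty=(1+a^2)^{-1}$, where $a$ is the periodic solution of $\ddot a+A_\infty^2a=0$ with $a(0)=r$, $\dot a(0)=0$.

The function $Z_k:=A_kb_k+i\dot b_k/\sqrt{\nu_k}$ satisfies
\[
\dot Z_k=-i\sqrt{\nu_k}A_kZ_k+O(|Z_k|).
\]
So $|Z_k|$ is bounded above and below on bounded time intervals, uniformly in $k$. Choosing $\tau_k:=2\pi/(\sqrt{\nu_k}A_\infty(0))$, we get
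\[
Z_k(t+\tau_k)=e^{-2\pi iA_\infty(t)/A_\infty(0)}Z_k(t)+o(1).
\]
Up to $o(1)$, the norm $\|z^k(t+\tau_k)-z^k(t)\|_s$ is comparable to $|Z_k(t+\tau_k)-Z_k(t)|$. It tends to zero for $t=0$. It does not at a time $t_1$ such that $a(t_1)=0$, because $A_\infty(t_1)/A_\infty(0)=1+r^2$ is not an integer. This contradicts \eqref{impl}. \qed

\section{The case $b=-1$}\label{minus}

Here $A=(1-\|\nabla u\|_{L^2}^2)^{-1}$ and $H=\frac12\|v\|_{L^2}^2+\frac12A$. The phase space is $\{\|\nabla u\|_{L^2}<1\}$, where the equation is again globally well posed for $s\geq3/2$, by \cite[Theorem 1.3]{CKV}. The $F_k$ are given by \eqref{Fk}, with a minus sign in front of the sum.

\begin{theorem}
Theorem \ref{main} holds for $b=-1$, with $\{H<0\}$ replaced by the whole phase space $\{\|\nabla u\|_{L^2}<1\}$.
\end{theorem}

\begin{proof}
In the definitions of $\sU,\sV,\sW,g_k$ and $x$ we replace $\lambda-\nu_k$ by $\nu_k-\lambda$, and in \eqref{action} we replace $d\lambda$ by $dx$; residues are taken in the variable $x$. Then $H=\frac12+\sum\sqrt{\nu_k}F_k$ and
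\[
D=2H+\sum_k(F_kg_k+C_k\hat g_k),
\]
so we set $T:=2\cN(1)$. The equations \eqref{evol}, all the estimates, and all the formulas written in the variable $x$ are unchanged. In Step 1 of Proposition \ref{form} the sign of $\sW$ and that of $dx_k=-d\mu_k$ cancel. In Proposition \ref{Tdot} the sign of $T$ and that of $\dot x_k$ cancel, so that again $\dot T=1-\kappa A$. There are two further changes.

First, the zeros lie to the right of the poles. In the proof of Proposition \ref{zeros} the intervals are now $(\nu_k,\nu_{k+1})$ for $k<N$, and $(\nu_N,\infty)$. For the approximating points with $N>k_0$, the last two zeros belong to $\DD_N^0$ by Lemma \ref{tail}. We obtain $\nu_k\leq\lambda_k^-\leq\mu_k,\mu_k'\leq\lambda_k^+\leq\nu_{k+1}$. We set $\gamma_k:=\lambda_k^+-\nu_k$, and we define $\Omega$ by the conditions $\lambda_k^+<\nu_{k+1}$. The intervals $[\lambda_k^-,\nu_k]$ and $(\nu_{k-1},\nu_k)$ are replaced everywhere by $[\nu_k,\lambda_k^+]$ and $(\nu_k,\nu_{k+1})$. The point constructed in Lemma \ref{inverse} belongs to the phase space, because $1-\|\nabla u\|_{L^2}^2=\sU(\infty)>0$.

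Second, the bounds $-2H\leq A\leq1$ and $\kappa\geq1$ become $1\leq A\leq2H$ and
\[
\kappa=\prod_k\frac{\nu_k}{c_k}\geq\frac1{D(0)}=\frac1{2H}.
\]
These give the compactness of $\Iso(z)$ and, in place of \eqref{slope}, the bound $\kappa A\geq1/(2H)$. This is all that Steps 1, 3 and 5 of Sect.~\ref{proof} require.
\end{proof}

\end{document}
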